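\documentclass[11pt]{amsart}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Vol}{{\rm Vol}_g}
\newcommand{\Lip}{{\rm Lip}_0}
\newcommand{\sprt}{{\rm sprt}\,}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\MS}{{\bf (MS)}}

\begin{document}

\title[Sharp Morrey-Sobolev inequalities along geodesic rays]{Sharp Morrey-Sobolev inequalities on Riemannian manifolds: a proof along geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J60; Secondary 53C21, 46E35}

\keywords{Morrey-Sobolev inequality; sharp constant; polar coordinates; volume comparison; rigidity}

\begin{abstract}
We give an elementary proof of Krist\'aly's theorems on the sharp Morrey-Sobolev inequalities with support-bound and with $L^1$-bound. For each of the two inequalities we show:

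$\bullet$ On every {\it Cartan-Hadamard manifold} the best constant is the Euclidean one, and only $\mathbb R^n$ carries extremals of all sizes around a point. The Cartan-Hadamard conjecture is neither assumed nor used.

$\bullet$ Under {\it non-negative Ricci curvature} the inequality forces Euclidean volume growth, and only $\mathbb R^n$ admits the Euclidean constant.

H\"older's inequality, applied along the rays from a maximum point and then over their directions, replaces symmetrization and isoperimetry. Talenti's Euclidean inequalities are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Aubin \cite{Aubin} and Talenti \cite{Talenti76}, the usual route to a sharp Sobolev inequality has been symmetrization. On a manifold this route requires a sharp isoperimetric inequality; see Druet, Hebey and Vaugon \cite{DHV} and Hebey \cite{Hebey}. For exponents $p>n$, Talenti \cite{Talenti} found in this way two sharp Morrey-Sobolev inequalities in $\mathbb R^n$. Krist\'aly \cite{K} transferred them to Cartan-Hadamard manifolds (complete, simply connected, with sectional curvature at most zero), and established rigidity under non-negative Ricci curvature, in the spirit of Ledoux \cite{Ledoux}.

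The transfer in \cite{K} assumes the {\it Cartan-Hadamard conjecture}, that is, the Euclidean isoperimetric inequality on such manifolds together with its equality case. Dimensions $2$, $3$ and $4$ are due to Weil \cite{Weil}, Kleiner \cite{Kleiner} and Croke \cite{Croke}. Preprints from 2026 give proofs for $n\le 9$ (Chen, Ghomi and Wang \cite{CGW}) and for all $n$ (OpenAI \cite{OpenAI}; Agnoletto, Da Silva, Nardulli and Resende \cite{ADNR}). With them the assumption is always satisfied, but the resulting proof of the Morrey-Sobolev inequalities includes a proof of the conjecture.

The aim of this note is to show that {\it no isoperimetric inequality is needed}. The $L^\infty$-norm is attained at a point, and every geodesic ray from that point has to carry the function from its maximum down to zero. This gives a sharp inequality on each ray. To add up the rays, it suffices to know that the exponential map does not decrease volume.

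Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$, with distance $d$, open balls $B(x,\rho)$ and volume $\Vol=\mathcal H^n$. The Euclidean unit ball has volume $\omega_n$. We fix $p\in(n,\infty)$ and put
$$p'=\frac p{p-1},\qquad \alpha=\frac1n-\frac1p,\qquad \eta=\frac1{1+\alpha}=\frac{np}{np+p-n}.$$
Let $W^{1,p}_c(M)$ be the space of continuous, compactly supported functions of class $W^{1,p}$, and $\Lip(M)$ its subspace of Lipschitz functions. An {\it extremal} of an inequality is a non-zero $u\in W^{1,p}_c(M)$ which gives equality. As in \cite{K}, a function $u\geq0$ is called {\it concentrated around} $x_0$ when all the sets $\{u>t\}$, $0<t<\|u\|_{L^\infty(M)}$, are open balls centered at $x_0$.

\medskip

\noindent (I) {\bf Sharp Morrey-Sobolev inequality with support-bound.} For $C>0$, the first inequality is
$$\|u\|_{L^\infty(M)}\le C\,\mathcal H^n(\sprt u)^{\alpha}\,\|\nabla_gu\|_{L^p(M)},\quad \forall u\in\Lip(M).\eqno{\MS^1_C}$$
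Talenti's constant and extremal profile are
$${\sf C}_1=n^{-\frac1p}\omega_n^{-\frac1n}\left(\frac{p-1}{p-n}\right)^{\frac1{p'}},\qquad w_1(r)=\left(1-r^{\frac{p-n}{p-1}}\right)_+.$$

\begin{theorem}\label{th1}
Let $(M,g)$ be any Cartan-Hadamard manifold.
\begin{itemize}
\item[\rm (i)] {\rm [Sharpness]} $\MS^1_{C}$ holds if and only if $C\ge{\sf C}_1$, and it then holds for all $u\in W^{1,p}_c(M)$.
\item[\rm (ii)] {\rm [Extremals]} For each $x_0\in M$, conditions {\rm (a)} and {\rm (b)} are equivalent:
\begin{itemize}
\item[\rm (a)] every $\kappa>0$ is the volume of the support of a non-negative extremal of $\MS^1_{{\sf C}_1}$ concentrated around $x_0$;
\item[\rm (b)] $(M,g)$ is isometric to the Euclidean space $\mathbb R^n$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Let $(M,g)$ have non-negative Ricci curvature.
\begin{itemize}
\item[\rm (i)] If $\MS^1_C$ holds, then $C\ge{\sf C}_1$.
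\item[\rm (ii)] If $\MS^1_C$ holds, then for all $x\in M$ and $\rho>0$,
$$\frac{\Vol(B(x,\rho))}{\omega_n\rho^n}\ge\left(\frac{{\sf C}_1}C\right)^{n}\ge\left(\frac{{\sf C}_1}C\right)^{\frac{pn}{p-n}}.$$
\item[\rm (iii)] $\MS^1_{{\sf C}_1}$ holds exactly when $(M,g)$ is isometric to $\mathbb R^n$.
\end{itemize}
\end{theorem}

\noindent (II) {\bf Sharp Morrey-Sobolev inequality with $L^1$-bound.} The second inequality is
$$\|u\|_{L^\infty(M)}\le C\,\|u\|_{L^1(M)}^{1-\eta}\|\nabla_gu\|_{L^p(M)}^\eta,\quad \forall u\in\Lip(M).\eqno{\MS^2_C}$$
With ${\sf B}$ the beta function, Talenti's constant and profile are now
$${\sf C}_2=\eta^{-1}\alpha^{\eta-1}\big(n\omega_n^{\frac1n}\big)^{-\eta}\,{\sf B}(\alpha p',p'+1)^{\frac\eta{p'}},\qquad
w_2(r)=c\int_{\min\{r,1\}}^1\left(\frac{1-t^n}{t^{n-1}}\right)^{\frac1{p-1}}\dd t,$$
where $c$ is chosen so that $w_2(0)=1$. The identities $\eta=\frac{np'}{n+p'}$ and $\alpha p'=\frac{1-n}np'+1$ turn ${\sf C}_2$ into the expression printed in \cite{K}.

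\begin{theorem}\label{th3}
On any Cartan-Hadamard manifold, both assertions of Theorem~{\rm\ref{th1}} hold with $\MS^2$ and ${\sf C}_2$ in place of $\MS^1$ and ${\sf C}_1$.
\end{theorem}

\begin{theorem}\label{th4}
Under non-negative Ricci curvature, the three assertions of Theorem~{\rm\ref{th2}} hold with $\MS^2$ and ${\sf C}_2$ in place of $\MS^1$ and ${\sf C}_1$, the estimate in {\rm (ii)} being
$$\frac{\Vol(B(x,\rho))}{\omega_n\rho^n}\ge\left(\frac{{\sf C}_2}C\right)^{\frac n\eta}\ge\left(\frac{{\sf C}_2}C\right)^{\frac{pn}{p-n}+1}.$$
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 1.1--1.4 of \cite{K}, with one necessary correction. There, the extremals in (a) are said to lie in $\Lip(M)$. But the functions offered for (b)$\Rightarrow$(a) are multiples of $w_i(|x-x_0|/\lambda)$, whose gradients are unbounded near $x_0$. In fact no Lipschitz extremal exists, even in $\mathbb R^n$; see Remark \ref{rem-lip}. We therefore take extremals in $W^{1,p}_c(M)$, which makes (b)$\Rightarrow$(a) true and (a)$\Rightarrow$(b) stronger.
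\end{remark}

Several ingredients have precedents. In $\mathbb R^n$, integration along rays followed by H\"older's inequality is the classical potential estimate of Gilbarg and Trudinger \cite[Lemmas 7.12 \& 7.14]{GT}, which already produces ${\sf C}_1$. Das and Roy \cite{DR} use a related computation for the capacity of a point in a ball. The additive estimate (\ref{additive}) below is a one-ray form of the Nagy-type inequality of Babenko, Babenko, Kovalenko and Parfinovych \cite{BBKP}. On Cartan-Hadamard manifolds, polar coordinates and Jacobian comparison were used for sharp Moser-Trudinger inequalities by Yang, Su and Kong \cite{YSK}, and for sharp Caffarelli-Kohn-Nirenberg inequalities by Nguyen \cite{Nguyen}. Our contribution is the observation that these tools give Theorems \ref{th1} and \ref{th3}, equality cases included, through the single line (\ref{chain}). That line takes over the roles played in \cite{K} by the conjecture, Morse approximation, the co-area formula, the P\'olya-Szeg\H o inequality and Talenti's theorems.

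For Theorems \ref{th2} and \ref{th4} we rescale a radial test function. This idea is not new: see Balogh and Krist\'aly \cite{BK} and Krist\'aly, Mester and Mezei \cite{KMM}. The exponents $n$ and $n/\eta$ already follow from the sharp constants in \cite{KMM}. We write the argument so that one computation covers both inequalities, the lower bound on $C$ and the volume growth.

\medskip

{\it Organization of the paper.} Section \ref{sect-2} fixes the notation and states the volume comparison theorem. Section \ref{sect-3} proves Theorems \ref{th1} and \ref{th2}. Section \ref{sect-4} adds the one-dimensional inequality with which the same proofs give Theorems \ref{th3} and \ref{th4}.

\section{Preliminaries}\label{sect-2}

Fix $x_0\in M$. Let $\mathbb S$ be the unit sphere of $T_{x_0}M$, with its rotation invariant probability measure ${\rm d}\xi$, and let ${\rm d}\mu=n\omega_nr^{n-1}\dd r$ on $[0,\infty)$. Denote by $J(r,\xi)$ the Jacobian of $\exp_{x_0}$ at $r\xi$ if $r$ is less than the cut distance in the direction $\xi$, and put $J(r,\xi)=0$ otherwise. For measurable $h\ge0$,
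\begin{equation}\label{polar}
\int_Mh\dd V_g=\int_{\mathbb S}\int_0^\infty h(\exp_{x_0}r\xi)\,J(r,\xi)\dd\mu(r)\dd\xi.
\end{equation}
In particular, geodesic spheres have zero volume. The mean $A(r)=\int_{\mathbb S}J(r,\xi)\dd\xi$ satisfies
\begin{equation}\label{ball}
\lim_{r\to0^+}A(r)=1,\qquad \Vol(B(x_0,\rho))=\int_0^\rho A\dd\mu.
\end{equation}
Curvature enters only through the classical theorems of Cartan-Hadamard, G\"unther and Bishop; for (\ref{polar}) and the comparison statements see Chavel \cite[\S\S III.3--III.4]{Chavel}.

\begin{theorem}\label{comparison}{\rm [Volume comparison]}
\begin{itemize}
\item[\rm (a)] On a Cartan-Hadamard manifold, $\exp_{x_0}$ is a diffeomorphism and $J\ge1$.
\item[\rm (b)] Under non-negative Ricci curvature, $J(r,\xi)$ is non-increasing in $r$. Hence so is $A$, and $A\le 1$.
\item[\rm (c)] In either case, if $\Vol(B(x_0,\rho))=\omega_n\rho^n$ for all $\rho>0$, then $(M,g)$ is isometric to $\mathbb R^n$.
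\end{itemize}
\end{theorem}

We next bring the two inequalities to a common form. Call $u\in W^{1,p}_c(M)$ {\it normalized} if $\|u\|_{L^\infty(M)}=1$, and set
$$N_1(u)=\mathcal H^n(\sprt u),\qquad N_2(u)=\int_M|u|\dd V_g,\qquad E(u)=\int_M|\nabla_gu|^p\dd V_g,$$
$$Q_i=N_i^{1-\frac np}E^{\frac np},\qquad \nu_1=n,\qquad \nu_2=\frac n\eta.$$
Since $n\alpha=1-\frac np$ and $1-\eta=\alpha\eta$, raising $\MS^i_C$ to the power $\nu_i$ shows that it is equivalent to
\begin{equation}\label{Qform}
Q_i(u)\ge C^{-\nu_i}\quad\text{for all normalized }u\in\Lip(M).
\end{equation}

For a function $f:[0,\infty)\to\mathbb R$ we define $Q_i(f)$ by the same formula, with
$$N_1(f)=\mu(\{f\ne0\}),\qquad N_2(f)=\int_0^\infty|f|\dd\mu,\qquad E(f)=\int_0^\infty|f'|^p\dd\mu.$$
We call $f$ a {\it profile} if it is continuous, compactly supported, locally absolutely continuous on $(0,\infty)$, and satisfies $f(0)=1$ and $E(f)<\infty$. As $p>n$, both $w_1$ and $w_2$ are profiles.

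Let $f$ be a profile, let $\lambda>0$ and $m=\omega_n\lambda^n$, and let $\varphi$ be continuous, positive and bounded on $(0,1)$. In the variable $s=r^n/\lambda^n$ we have ${\rm d}\mu=m\dd s$ and $n\omega_nr^{n-1}=n\omega_n^{1/n}(ms)^{1-1/n}$. So H\"older's inequality with respect to $\mu$, applied to $f'$ and $\varphi(s)/(n\omega_nr^{n-1})$, reads
\begin{equation}\label{holder}
-\int_0^\lambda\varphi\Big(\frac{r^n}{\lambda^n}\Big)f'(r)\dd r\le b_\varphi\,m^\alpha E(f)^{\frac1p},\qquad
b_\varphi=\frac1{n\omega_n^{1/n}}\left(\int_0^1\varphi(s)^{p'}s^{\alpha p'-1}\dd s\right)^{\frac1{p'}}.
\end{equation}
Equality holds if and only if, almost everywhere, $-f'$ is a positive constant multiple of $(r^{1-n}\varphi(r^n/\lambda^n))^{1/(p-1)}$ on $(0,\lambda)$ and vanishes on $(\lambda,\infty)$. The same bound holds with $|f'|$ in place of $-f'$. Taking $\varphi=1$, we see that profiles are absolutely continuous up to $r=0$.

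\section{Sharp Morrey-Sobolev inequality with support-bound}\label{sect-3}

We begin with the inequality on one ray.

\begin{proposition}\label{ray1}
Every profile $f$ satisfies $Q_1(f)\ge{\sf C}_1^{-\nu_1}$, with equality if and only if $f=w_1(\cdot/\lambda)$ for some $\lambda>0$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the first zero of $f$, so that $m=\omega_n\lambda^n\le N_1(f)$. For $\varphi=1$ we have $b_\varphi=(n\omega_n^{1/n})^{-1}(\alpha p')^{-1/p'}={\sf C}_1$, and (\ref{holder}) gives
$$1=-\int_0^\lambda f'\dd r\le{\sf C}_1m^\alpha E(f)^{\frac1p}\le{\sf C}_1N_1(f)^\alpha E(f)^{\frac1p}={\sf C}_1Q_1(f)^{\frac1{\nu_1}}.$$
The first inequality is an equality exactly when $f=w_1(\cdot/\lambda)$, and then so is the second.
\end{proof}

The rest of this section is written with an index $i\in\{1,2\}$. Theorems \ref{th1} and \ref{th2} are the case $i=1$.

\begin{proposition}\label{scaling}
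Assume that $\MS^i_C$ holds on $(M,g)$, and fix $x_0\in M$. Then
$$\theta\,Q_i(w_i)\ge C^{-\nu_i}$$
holds for $\theta=1$. If the Ricci curvature is non-negative, it also holds for $\theta=\lim_{r\to\infty}A(r)$.
\end{proposition}

\begin{proof}
For $\varepsilon>0$, the profile $f=\min\{1,(1+\varepsilon)w_i\}$ is constant near $0$, hence Lipschitz and piecewise $C^1$. Thus $u_\lambda=f(d(x_0,\cdot)/\lambda)$ is a normalized element of $\Lip(M)$ for every $\lambda>0$. Since $|\nabla_gd(x_0,\cdot)|=1$ a.e., formula (\ref{polar}) gives
$$N_i(u_\lambda)=\lambda^n\int_0^1f(r)^{i-1}A(\lambda r)\dd\mu(r),\qquad
E(u_\lambda)=\lambda^{n-p}\int_0^1|f'(r)|^pA(\lambda r)\dd\mu(r).$$
The powers of $\lambda$ cancel in $Q_i(u_\lambda)$. Let $\lambda\to0$ in the first case and $\lambda\to\infty$ in the second. Then $A(\lambda r)\to\theta$ boundedly for $r\in(0,1)$, so (\ref{Qform}) and dominated convergence yield
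$$C^{-\nu_i}\le\lim Q_i(u_\lambda)=\theta\,Q_i(f)\le\theta\,(1+\varepsilon)^{n+1}Q_i(w_i).$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Let $u\in W^{1,p}_c(M)$ be normalized. After a change of sign, $u(x_0)=1$ at some point $x_0$. Put $u_\xi(r)=u(\exp_{x_0}r\xi)$ for $\xi\in\mathbb S$. By Theorem \ref{comparison}(a), each $u_\xi$ has compact support and $(r,\xi)$ are smooth coordinates on $M\setminus\{x_0\}$. Sobolev functions are absolutely continuous on almost every coordinate line. Hence, for a.e.\ $\xi$, the function $u_\xi$ is locally absolutely continuous on $(0,\infty)$, with $|u_\xi'(r)|\le|\nabla_gu|(\exp_{x_0}r\xi)$ for a.e.\ $r$. From (\ref{polar}) and $J\ge1$ we get
\begin{equation}\label{means}
\int_{\mathbb S}N_i(u_\xi)\dd\xi\le N_i(u),\qquad\int_{\mathbb S}E(u_\xi)\dd\xi\le E(u).
\end{equation}
In particular, almost every $u_\xi$ is a profile. By Proposition \ref{ray1}, H\"older's inequality on $\mathbb S$, and (\ref{means}),
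\begin{equation}\label{chain}
{\sf C}_i^{-\nu_i}\le\int_{\mathbb S}Q_i(u_\xi)\dd\xi\le\left(\int_{\mathbb S}N_i(u_\xi)\dd\xi\right)^{1-\frac np}\left(\int_{\mathbb S}E(u_\xi)\dd\xi\right)^{\frac np}\le Q_i(u).
\end{equation}
This proves $\MS^i_{{\sf C}_i}$ on all of $W^{1,p}_c(M)$. Conversely, $Q_i(w_i)={\sf C}_i^{-\nu_i}$ by Proposition \ref{ray1}, so Proposition \ref{scaling} with $\theta=1$ shows that $\MS^i_C$ requires $C\ge{\sf C}_i$.

(ii) In $\mathbb R^n$, take $u(x)=w_i(|x-x_0|/\lambda)$ with $\omega_n\lambda^n=\kappa$. It is concentrated around $x_0$, its support has volume $\kappa$, and $Q_i(u)=Q_i(w_i)={\sf C}_i^{-\nu_i}$. Thus (b) implies (a).

Assume (a), fix $\kappa>0$, and normalize the corresponding extremal $u$. Since $u$ is concentrated around $x_0$, we have $u(x_0)=1$, and $\{u>0\}$ is a ball $B(x_0,R)$ of volume $\kappa$. The two ends of (\ref{chain}) agree, so both inequalities in (\ref{means}) are equalities. The first of them says that
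$$\int_{\mathbb S}\int_0^Ru_\xi(r)^{i-1}\big(J(r,\xi)-1\big)\dd\mu(r)\dd\xi=0.$$
As $u_\xi>0$ and $J\ge1$ for $r<R$, it follows that $J=1$ there. Therefore
$$\kappa=\Vol(B(x_0,R))=\omega_nR^n.$$
When $\kappa$ runs through $(0,\infty)$, so does $R$, and Theorem \ref{comparison}(c) gives (b).
\end{proof}

\begin{remark}\label{rem-lip}\rm
Let $u$ be any extremal on a Cartan-Hadamard manifold, scaled so that $u(x_0)=\|u\|_{L^\infty(M)}=1$. The first inequality in (\ref{chain}) is then an equality, so $u_\xi=w_i(\cdot/\lambda(\xi))$ for a.e.\ $\xi$, by Proposition \ref{ray1}. Since $w_i'(r)\to-\infty$ as $r\to0^+$, the function $u$ is not Lipschitz.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}]
We use again that $Q_i(w_i)={\sf C}_i^{-\nu_i}$, by Proposition \ref{ray1}.

(i) This is Proposition \ref{scaling} with $\theta=1$.

(ii) Take $x_0=x$. By Theorem \ref{comparison}(b) and Proposition \ref{scaling},
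\begin{equation}\label{density}
1\ge A(r)\ge\lim_{t\to\infty}A(t)\ge\left(\frac{{\sf C}_i}C\right)^{\nu_i}\quad\text{for all }r>0.
\end{equation}
Inserting this into (\ref{ball}) gives the first estimate. The second follows from ${\sf C}_i/C\le1$, because its exponent is $\frac p{p-n}\nu_i>\nu_i$.

(iii) If $C={\sf C}_i$, then $A\equiv1$ by (\ref{density}). By (\ref{ball}) and Theorem \ref{comparison}(c), $(M,g)$ is isometric to $\mathbb R^n$. The converse is (\ref{chain}) for $M=\mathbb R^n$.
\end{proof}

\section{Sharp Morrey-Sobolev inequality with $L^1$-bound}\label{sect-4}

Only the inequality on one ray remains to be proved.

\begin{proposition}\label{ray2}
Every profile $f$ satisfies $Q_2(f)\ge{\sf C}_2^{-\nu_2}$, with equality if and only if $f=w_2(\cdot/\lambda)$ for some $\lambda>0$.
\end{proposition}

\begin{proof}
Take $\varphi(s)=1-s$, so that
$$b_\varphi=\big(n\omega_n^{\frac1n}\big)^{-1}{\sf B}(\alpha p',p'+1)^{\frac1{p'}},\qquad{\sf C}_2=\eta^{-1}\alpha^{\eta-1}b_\varphi^\eta,$$
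and put $a=b_\varphi E(f)^{1/p}>0$. For every $\lambda>0$, with $m=\omega_n\lambda^n$, an integration by parts and (\ref{holder}) give
\begin{equation}\label{additive}
1=-\int_0^\lambda\Big(1-\frac{r^n}{\lambda^n}\Big)f'(r)\dd r+\frac1m\int_0^\lambda f\dd\mu\le a\,m^\alpha+\frac{N_2(f)}m.
\end{equation}
The right-hand side is smallest at $m=(N_2(f)/(\alpha a))^\eta$, where it equals
$$\eta^{-1}\alpha^{\eta-1}a^\eta N_2(f)^{1-\eta}={\sf C}_2\,Q_2(f)^{\frac1{\nu_2}}.$$
This proves the inequality. The minimum equals $1$ if and only if (\ref{additive}) is an equality for some $\lambda$. By the equality case of (\ref{holder}), this forces $f=w_2(\cdot/\lambda)$. Conversely, this $f$ gives equality in (\ref{holder}) and satisfies $\int_0^\lambda f\dd\mu=N_2(f)$, so it gives equality in (\ref{additive}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th3} and \ref{th4}]
The proofs of Theorems \ref{th1} and \ref{th2}, as well as Remark \ref{rem-lip}, use the value $i=1$ only when they quote Proposition \ref{ray1}. Read them with $i=2$, quoting Proposition \ref{ray2} instead.
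\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR} M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, {\it The generalized Cartan-Hadamard conjecture}. Preprint, 2026, arXiv:2610.37817.

\bibitem{Aubin} T. Aubin, {\it Probl\`emes isop\'erim\'etriques et espaces de Sobolev}. J. Differential Geom. 11 (1976), 573--598.

\bibitem{BBKP} V. Babenko, V. Babenko, O. Kovalenko, N. Parfinovych, {\it Some sharp Landau-Kolmogorov-Nagy-type inequalities in Sobolev spaces of multivariate functions}. Ukra\"\i n. Mat. Zh. 75 (2023).

\bibitem{BK} Z. M. Balogh, A. Krist\'aly, {\it Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}. Math. Ann. 385 (2023), 1747--1773.

\bibitem{Chavel} I. Chavel, {\it Riemannian Geometry: A Modern Introduction}. Second edition, Cambridge University Press, 2006.

\bibitem{CGW} S. Chen, M. Ghomi, P. Wang, {\it The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds}. Preprint, 2026, arXiv:2609.20517.

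\bibitem{Croke} C. Croke, {\it A sharp four-dimensional isoperimetric inequality}. Comment. Math. Helv. 59 (1984), 187--192.

\bibitem{DR} U. Das, S. Roy, {\it Gradient stability of the Morrey and Hardy inequalities}. Preprint, 2026, arXiv:2611.27450.

\bibitem{DHV} O. Druet, E. Hebey, M. Vaugon, {\it Optimal Nash's inequalities on Riemannian manifolds: the influence of geometry}. Internat. Math. Res. Notices 1999, no. 14, 735--779.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{Hebey} E. Hebey, {\it Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}. Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{Kleiner} B. Kleiner, {\it An isoperimetric comparison theorem}. Invent. Math. 108 (1992), 37--47.

\bibitem{K} A. Krist\'aly, {\it Sharp Morrey-Sobolev inequalities on complete Riemannian manifolds}. Potential Anal. 42 (2015), 141--154; arXiv:1408.1308.

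\bibitem{KMM} A. Krist\'aly, \'A. Mester, I. I. Mezei, {\it Sharp Morrey-Sobolev inequalities and eigenvalue problems on Riemannian-Finsler manifolds with nonnegative Ricci curvature}. Commun. Contemp. Math. 25 (2023); arXiv:2107.00512.

\bibitem{Ledoux} M. Ledoux, {\it On manifolds with non-negative Ricci curvature and Sobolev inequalities}. Comm. Anal. Geom. 7 (1999), 347--353.

\bibitem{Nguyen} V. H. Nguyen, {\it Sharp Caffarelli-Kohn-Nirenberg inequalities on Riemannian manifolds: the influence of curvature}. arXiv:1709.06120.

\bibitem{OpenAI} OpenAI, {\it Generalized Cartan-Hadamard isoperimetry and Euclidean equality rigidity}. Preprint, 2026, github.com/openai/math.

\bibitem{Talenti76} G. Talenti, {\it Best constant in Sobolev inequality}. Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{Talenti} G. Talenti, {\it Inequalities in rearrangement invariant function spaces}. In: Nonlinear Analysis, Function Spaces and Applications, Vol. 5, Prometheus, Prague, 1994, 177--230.

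\bibitem{Weil} A. Weil, {\it Sur les surfaces \`a courbure n\'egative}. C. R. Acad. Sci. Paris 182 (1926), 1069--1071.

\bibitem{YSK} Q. Yang, D. Su, Y. Kong, {\it Sharp Moser-Trudinger inequalities on Riemannian manifolds with negative curvature}. Ann. Mat. Pura Appl. 195 (2016), 459--471.

\end{thebibliography}

\end{document}
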